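# Large deviations for slow–fast diffusions with quadratic growth: bursts and the failure of the averaged action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sample-path large deviation principle for fully coupled slow–fast diffusions whose slow drift and slow variance grow quadratically in an unbounded fast variable. The rate function is in general not the action of the averaged Hamiltonian. The slow variable can jump during a single large excursion of the fast one, at a cost that is nonlocal in the slow variable. We compute this cost in a scalar model and disprove the formal large deviation principle of Bouchet, Grafke, Tangarife and Vanden-Eijnden in their own test case. We also treat the subcritical regime of fast mean-reverting stochastic volatility left open by Ghilli.

## 1. Introduction

Let $W$ be a $d$-dimensional Brownian motion, and let $X\in\mathbb R^n$, $Y\in\mathbb R^m$ solve

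$$
\begin{aligned}
dX&=(f+\varepsilon\phi)(X,Y)\,dt+\sqrt\varepsilon\,\sigma(X,Y)\,dW,\\
dY&=\varepsilon^{-1}b(X,Y)\,dt+\varepsilon^{-1/2}\tau(X,Y)\,dW.
\end{aligned}\tag{1}
$$

The standard prediction is that $X$ satisfies a large deviation principle (LDP) at speed $1/\varepsilon$, with rate the *averaged action*

$$
\int_0^T L(x,\dot x)\,dt.\tag{2}
$$

Here $L$ is the Legendre transform of a principal eigenvalue $H(x,p)$, computed with the slow variable frozen.

**Previous results.**

- For a compact fast variable, (2) is established in [12, 22, 21, 1, 16].
- For $Y\in\mathbb R^m$, Ghilli [13] proves convergence to the corresponding Hamilton–Jacobi equation when $\sigma$ is bounded and $Y$ is an Ornstein–Uhlenbeck process near infinity. Puhalskii [20] proves the LDP under full coupling, with $f$ and $\sigma$ bounded in $y$. See also [11, Chapter 11].
- Feng, Fouque and Kumar [10] allow unbounded $\sigma$ in one dimension, with coefficients independent of $x$. For an Ornstein–Uhlenbeck factor the growth must be strictly sublinear.
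- At the critical growth $f\sim|y|^2$, $\sigma\sim|y|$, the rigorous results known to me concern explicitly solvable models in which $X$ does not feed back on $Y$. Examples are Gaussian quadratic functionals [7] and the Heston model [9]. For coupled linear–quadratic systems, (2) was derived formally in [5].

Critical growth occurs in the Stein–Stein and Heston models and in the kinetic models of turbulence that motivate [5].

**New results.** Theorem 1 proves the LDP at critical growth, in all dimensions, with full coupling and arbitrary correlation. The slow noise may be degenerate. Theorem 3 shows that (2) can give the wrong exponent, even after relaxation to discontinuous paths. Theorem 4 concerns the regime $1<\alpha<2$ excluded in [13]: linearly growing volatility gives an LDP at a different speed, while under the hypotheses of [13] the expected LDP can fail to exist.

**Ideas used from elsewhere.** Recession functions as jump costs go back to [17]. Single large excursions govern the anomalous deviations of uncoupled additive functionals [18, 2]. We use graph completions as in impulsive control [6], the geometric form of the Freidlin–Wentzell action [15], and correctors combined with a Lyapunov function as in [11, 13].

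## 2. Statement of results

### Assumptions

Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $a=\tau\tau^T$, and fix a constant $K$. A locally Lipschitz function $g(x,y)$ has *order $j$* if

$$|g|+|D_xg|+\langle y\rangle|D_yg|\le K\langle y\rangle^j\quad\text{a.e.}$$

We assume:

- **(A1)** $f,\phi$ have order 2, $\sigma,b$ have order 1, and $\tau$ has order 0. Also $a\ge K^{-1}I$ and $|D_ya(x,y)-D_ya(x',y)|\le K|x-x'|$.
- **(A2)** $b(x,y)\cdot y\le K-|y|^2/K$.
- **(A3)** For each $g\in\{f,\sigma,b,\tau\}$, of order $j$, the limit $g_\infty(x,z)=\lim_{r\to\infty}r^{-j}g(x,rz)$ exists for all $x$ and all $z\ne0$.

By (A1) these limits are locally uniform on $\{z\neq0\}$. They are positively homogeneous in $z$ and satisfy the same bounds with $|z|$ in place of $\langle y\rangle$.

The assumptions cover the setting of the convergence theorem of [13], Stein–Stein models with a local volatility factor, and Heston models with variance $|Y|^2$. After a cutoff in $x$, they cover the linear–quadratic systems of [5] with nondegenerate fast noise. They do not cover general CIR factors.

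### The averaged Lagrangian

For $w\in C^2(\mathbb R^m)$ set

$$
\mathcal H_{x,p}[w]=p\cdot f+b\cdot Dw+\tfrac12\operatorname{tr}(aD^2w)+\tfrac12|\sigma^Tp+\tau^TDw|^2,
$$

$$
H(x,p)=\inf_w\sup_y\mathcal H_{x,p}[w](y),\qquad L(x,v)=\sup_p\{p\cdot v-H(x,p)\}.
$$

Thus $H$ is the generalized principal eigenvalue, and it may equal $+\infty$. Since $H(x,0)\le0$, we have $L\ge0$. For $\omega\ge0$ put

$$
\Lambda_0(x;\omega,v)=\sup\{p\cdot v-\omega H(x,p):H(x,p)<\infty\}.
$$

This is $\omega L(x,v/\omega)$ if $\omega>0$, and the recession function of $L$ if $\omega=0$.

### Bursts

The coefficients at infinity define the control system

$$
\dot x=f_\infty(x,z)+\sigma_\infty(x,z)u,\qquad \dot z=b_\infty(x,z)+\tau_\infty(x,z)u,\tag{3}
$$

with cost $\frac12\int|u|^2ds$. A *burst* is a finite-cost trajectory on a finite interval with $z(0)=0$ and $z\ne0$ a.e. For $z\neq0$ define

$$
H_\infty(x,z,p,q)=p\cdot f_\infty+q\cdot b_\infty+\tfrac12|\sigma_\infty^Tp+\tau_\infty^Tq|^2,
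$$

$$
\begin{aligned}
\Lambda_1(x,z;V)&=\sup\{(p,q)\cdot V:H_\infty(x,z,p,q)<0\}\\
&=\min\{\tfrac12\varrho|u|^2:\varrho\ge0,\ V=\varrho\,(f_\infty+\sigma_\infty u,\ b_\infty+\tau_\infty u)\},
\end{aligned}\tag{4}
$$

where $\min\emptyset=\infty$. The second equality is Lagrange duality. Slater's condition holds because $H_\infty(x,z,0,\kappa z)<0$ for small $\kappa>0$.

### The main theorem

Let $\mathcal C$ be the space of continuous curves in $\mathbb R^{1+n+m}$ with the Fréchet distance. This is the uniform distance minimized over increasing reparametrizations, and curves at distance zero are identified. Put $Z=\sqrt\varepsilon\,Y$, and let $\Gamma^\varepsilon\in\mathcal C$ be the curve

$$t\mapsto(t,X_t,Z_t),\qquad 0\le t\le T_\varepsilon.$$

A continuous path $\gamma=(t,x,z)$ on $[0,1]$ is *admissible* if $\gamma(0)=(0,x_0,0)$, $t$ is nondecreasing with $t(1)=T$, and $t$, $x$, $zz^T$ are Lipschitz. Then $z$ is locally Lipschitz on $\{z\ne0\}$. Define

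$$
S(\gamma)=\int_0^1\Lambda(\theta)\,d\theta,\qquad
\Lambda=\begin{cases}
\Lambda_0(x;t',x'),&z=0,\\
\Lambda_1(x,z;(x',z')),&z\ne0,\ t'=0,\\
+\infty,&z\ne0,\ t'>0.
\end{cases}
$$

Set $S=\infty$ on curves with no admissible parametrization.

**Theorem 1.** *Assume (A1)–(A3). Let the initial data be deterministic, with $X_0\to x_0$ and $\sqrt\varepsilon\,Y_0\to0$. Let $T_\varepsilon\to T\in[0,\infty)$, with $T_\varepsilon/(\varepsilon\log\varepsilon^{-1})\to\infty$. Then $S$ does not depend on the admissible parametrization, and $\Gamma^\varepsilon$ satisfies the LDP in $\mathcal C$ with speed $1/\varepsilon$ and good rate function $S$.*

In words, averaged motion alternates with instantaneous bursts, and the last burst may be unfinished at time $T$.

**Corollary 2.** *Let $I_T(x_0,x_1)=\min\{S(\gamma):x(1)=x_1\}$.*

1. *$X_{T_\varepsilon}$ satisfies the LDP with good rate function $I_T(x_0,\cdot)$. For $\Phi\in C_b(\mathbb R^n)$,*
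$$\varepsilon\log\mathbb E_{x,y}\,e^{\Phi(X_t)/\varepsilon}\to\sup_{x_1}\{\Phi(x_1)-I_t(x,x_1)\}$$
*locally uniformly in $t>0$, $x$ and $y$.*
2. *$I_0(x_0,\cdot)$ is the lower semicontinuous envelope of the infimal cost of a burst whose $x$-component runs from $x_0$ to $x_1$.*
3. *If $f_\infty=0$ and $\sigma_\infty=0$, then for each $T>0$ the process $X$ satisfies the LDP in $C([0,T];\mathbb R^n)$ with the averaged action (2).*

### Failure of the averaged action

The test model of [5, Section IV], with one fast variable, has the form

$$
\dot X=f_0(X)+Y^2,\qquad dY=-\varepsilon^{-1}g(X)Y\,dt+\varepsilon^{-1/2}\tau\,dW.\tag{5}
$$

Let $f_0,g$ be bounded and Lipschitz, $\inf g>0$, and $\tau>0$ constant. Let $I_T^{\rm av}(x_0,x_1)$ be the infimum of (2) over absolutely continuous paths from $x_0$ to $x_1$.

**Theorem 3.** *Let $x_0<x_1$. Let $G$ be a primitive of $g$, and $\widehat G$ its least concave majorant on $[x_0,x_1]$.*

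1. *We have*
$$I_0(x_0,x_1)=\frac1{2\tau^2}\int_{x_0}^{x_1}(\widehat G')^2dx,\qquad I_T^{\rm av}(x_0,x_1)\ge\frac1{2\tau^2}\int_{x_0}^{x_1}g^2dx-CT.$$
2. *Unless $g$ is nonincreasing on $[x_0,x_1]$, we have $I_T(x_0,x_1)<I_T^{\rm av}(x_0,x_1)$ for all small $T>0$. If $g$ is nonincreasing on $\mathbb R$, replacing $z$ by $0$ never increases $S$.*
3. *Take the parameters of [5]: $f_0=-x$, $g=x^4/10-x^2+3$, $\tau^2=3$. Start from $(3,0)$. For every $T>0$,*
$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P\Big(\max_{t\le T}X_t\ge4\Big)\ge-6.59,$$
*whereas every path in this closed event has averaged action at least $8.11$.*

Part 3 contradicts the upper bound in [5, (14)].

### The subcritical volatility regime

Up to factors $\sqrt2$, the short-maturity system of [1, 13] is

$$
dX=\varepsilon\phi\,dt+\sqrt\varepsilon\,\sigma\,dW,\qquad dY=\varepsilon^{1-\alpha}b\,dt+\varepsilon^{(1-\alpha)/2}\tau\,dW.\tag{6}
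$$

For $\alpha=2$ this is (1) with $f=0$. We do not consider $\alpha>2$.

**Theorem 4.** *Let $1<\alpha<2$, and fix the initial data.*

1. *Under (A1)–(A3) with $f=0$, for each $t>0$, $X_t$ satisfies the LDP with speed $\varepsilon^{-\alpha/2}$ and rate $I_0(x_0,\cdot)$.*
2. *Suppose $n=m=1$, $b_\infty=-\kappa z$, $\tau_\infty=(\nu,0)$ and $\sigma_\infty=\chi(x)z\,(\rho,\sqrt{1-\rho^2})$, where $\kappa,\nu,\inf\chi>0$ and $|\rho|<1$. Then*
$$I_0(x_0,x_1)=\frac{\kappa}{\nu\,(1+\rho\operatorname{sgn}(x_1-x_0))}\left|\int_{x_0}^{x_1}\frac{dx}{\chi(x)}\right|.$$
3. *Let $n=m=d=1$, $\phi=0$, $b=-y$, $\tau=1$, $X_0=Y_0=0$ and $\sigma(y)=2+\sin\log\log(e+y^2)$. For each $c\in[1,3]$ there is a sequence $\varepsilon\to0$ along which $X_1$ satisfies the LDP with speed $1/\varepsilon$ and rate $x^2/(2c^2)$.*

The example in part 3 satisfies hypotheses (U), (S1) and (S2) of [13]. So the convergence theorem of [13] is false for $1<\alpha<2$, whatever limit Hamiltonian is proposed.

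## 3. Preliminaries

### Free motion

Itô's formula, (A1) and (A2) give:

**(F)** The components of $(t,X,ZZ^T)$ have drift bounded by $C\langle Y\rangle^2$ and quadratic variation rate bounded by $C\varepsilon\langle Y\rangle^2$. The drift of $|Z|^2$ is at most $C-c\langle Y\rangle^2$.

In particular, solutions do not explode.

**Lemma 5.** *There are $R_0$ and $C_1$ such that the following holds with $t_\varepsilon=C_1\varepsilon\log\varepsilon^{-1}$. If $\varepsilon\le\frac12$, $\varepsilon|y|^2\le1$ and $t\ge t_\varepsilon$, then with $\mathbb P_{x,y}$-probability at least $\frac12$,*

$$|Y_t|\le R_0,\qquad\sup_{s\le t}\big(|X_s-x|+|Z_s|^2\big)\le C(t+\varepsilon|y|^2).$$

*Proof.* Put $D=t+\varepsilon|y|^2$. By (F), $\mathbb E|Y_t|^2\le e^{-ct/\varepsilon}|y|^2+C$, which is bounded if $C_1$ is large. Also $\mathbb E\int_0^t\langle Y\rangle^2\le CD$. By Doob's inequality, the supremum has expectation at most $CD+C\sqrt{\varepsilon D}\le C'D$. Apply Markov's inequality. ∎

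### Principal eigenvalues

We have $\mathcal H_{x,p}[w]=e^{-w}\mathcal A_{x,p}e^w$, where

$$\mathcal A_{x,p}=\tfrac12\operatorname{tr}(aD^2)+(b+\tau\sigma^Tp)\cdot D+p\cdot f+\tfrac12|\sigma^Tp|^2.$$

We use the following standard facts about elliptic operators with locally Lipschitz coefficients ([19, Chapters 3–4], [3], [14]).

- On the ball $B_R$, the principal Dirichlet eigenvalue $H_R(x,p)$ is algebraically simple, hence smooth in $p$.
- Its positive eigenfunction $\psi$ lies in $C^2(\overline B_R)$, and $D\psi\neq0$ on $\partial B_R$. So $\psi$ is comparable to the distance to the boundary. The adjoint has a positive eigenfunction $\psi^*\in H_0^1\cap L^\infty$.
- $H_R\uparrow H$ as $R\to\infty$. If $H(x,p)<\infty$, then $\mathcal A_{x,p}\psi=H(x,p)\psi$ has a positive $C^2$ solution on $\mathbb R^m$.

### Calibrations

Put $\mathcal H^\varepsilon_{x,p}=\mathcal H_{x,p}+\varepsilon p\cdot\phi$. If $F^\varepsilon=p\cdot x-\lambda t+\varepsilon w(y)$, then along the process $e^{F^\varepsilon/\varepsilon}$ has drift

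$$
\varepsilon^{-1}\big(\mathcal H^\varepsilon_{X,p}[w](Y)-\lambda\big)e^{F^\varepsilon/\varepsilon}.\tag{7}
$$

A continuous function $F(t,x,z)$ is a *calibration* on an open set $O$, with constant $C_F$, if for all small $\varepsilon$ there is $F^\varepsilon$ of this form such that

$$\mathcal H^\varepsilon_{x,p}[w](y)\le\lambda,\qquad |F^\varepsilon-F|\le C_F(\varepsilon+|z|^2)$$

whenever $(t,x,z)\in O$ and $z=\sqrt\varepsilon\,y$. The function $w$ may depend on $\varepsilon$.

**Lemma 6.** *There are $\kappa,c,C_0>0$ such that the following are calibrations.*

1. *$p\cdot x+z\cdot Nz-C_0t$ on the whole space, with $C_F=0$, if $|p|\le c$ and $N$ is symmetric with $|N-\kappa I|\le c$.*
2. *$(1-\eta)\big(p\cdot x-H(\bar x,p)t\big)-C_0\eta t$ for $x$ near $\bar x$, if $H(\bar x,p)<\infty$ and $0<\eta<1$.*
3. *$p\cdot x+q\cdot z-\lambda t$ for $(x,z)$ near $(\bar x,\bar z)$, with $C_F=0$, if $\bar z\ne0$ and $H_\infty(\bar x,\bar z,p,q)<0$. Here $\lambda\in\mathbb R$ is arbitrary.*

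*Proof.* (1) By (A1) and (A2), choosing first $\kappa$ and then $c$ small gives

$$
\mathcal H^\varepsilon_{x,p}[y\cdot Ny]\le C_0-c\langle y\rangle^2\qquad(0\le\varepsilon\le1).\tag{8}
$$

(2) Let $\psi>0$ solve $\mathcal A_{\bar x,p}\psi=H(\bar x,p)\psi$. Rescale the ball of radius $1/\langle y\rangle$ around $y$ to unit size. The rescaled equation has coefficients that are bounded and Lipschitz uniformly in $y$. The Harnack and Schauder estimates give

$$|D\log\psi|\le C\langle y\rangle,\qquad|D^2\log\psi|\le C\langle y\rangle^2.$$

Put $w=(1-\eta)\log\psi+\eta\kappa|y|^2$, so that $\varepsilon|w|\le C(\varepsilon+|z|^2)$. Joint convexity of $\mathcal H$ in $(p,w)$, together with (8) and (A1), gives

$$
\mathcal H^\varepsilon_{x,(1-\eta)p}[w]\le(1-\eta)H(\bar x,p)+C_0\eta+\big(C|x-\bar x|+C\varepsilon-c\eta\big)\langle y\rangle^2.\tag{9}
$$

The last term is negative for $x$ near $\bar x$ and $\varepsilon$ small.

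(3) Take $w=q\cdot y/\sqrt\varepsilon$. Then $\varepsilon\mathcal H^\varepsilon_{x,p}[w](z/\sqrt\varepsilon)\to H_\infty(x,z,p,q)$ uniformly near $(\bar x,\bar z)$. So $\mathcal H^\varepsilon_{x,p}[w]\to-\infty$ uniformly there. ∎

Inequality (9) with $\varepsilon=0$ shows that $\Lambda_0$, and hence $L$, is jointly lower semicontinuous. The first formula in (4) shows the same for $\Lambda_1$. By (8), $H(x,p)\le C_0$ for $|p|\le c$, so

$$|v|\le C(1+L(x,v)).\tag{10}$$

## 4. The upper bound

Define

$$J(\gamma)=-\lim_{r\to0}\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P\big(\operatorname{dist}(\Gamma^\varepsilon,\gamma)<r\big).$$

**Step 1: exponential tightness.** Let $A_t=\int_0^t\langle Y\rangle^2ds$. By (7) and (8), the process $\exp\big((\kappa|Z_t|^2+cA_t-C_0t)/\varepsilon\big)$ is a supermartingale. Therefore

$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(A_{T_\varepsilon}>M)\le C_0T-cM.$$

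Let $\widetilde\Gamma(s)$ be $(t,X_t,Z_t)$ evaluated at the stopping time $t=A^{-1}(s)\wedge T_\varepsilon$. In this clock, (F) says that $(t,X,ZZ^T)$ has bounded drift and quadratic variation rate at most $C\varepsilon$. By the exponential martingale inequality, it is exponentially tight in $C([0,M])$.

A modulus of continuity for $ZZ^T$ gives one for $Z$. Indeed,

$$|z-z_0|\,|z+z_0|\le\sqrt2\,|zz^T-z_0z_0^T|.$$

If $Z$ starts at $z_0$ and $ZZ^T$ stays within $\delta^2$ of $z_0z_0^T$, then $Z$ stays within $2\delta$ of $\{\pm z_0\}$. By continuity it stays within $6\delta$ of $z_0$.

So for each $B$ there are $M$ and a compact set $\mathcal K\subset C([0,M])$ such that

$$\Omega_\varepsilon=\{A_{T_\varepsilon}\le M,\ \widetilde\Gamma\in\mathcal K\}$$

satisfies $\limsup\varepsilon\log\mathbb P(\Omega_\varepsilon^c)\le-B$. On $\Omega_\varepsilon$ the path $\widetilde\Gamma$ parametrizes $\Gamma^\varepsilon$. This proves exponential tightness in $\mathcal C$.

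**Step 2: chaining calibrations.** Let $[\theta_i^-,\theta_i^+]$ be finitely many nonoverlapping intervals in increasing order. Let $F_i$ be a calibration on $O_i\supset\gamma([\theta_i^-,\theta_i^+])$. We claim that

$$
J(\gamma)\ge\sum_i\Big[F_i(\gamma(\theta_i^+))-F_i(\gamma(\theta_i^-))-C_{F_i}\big(|z(\theta_i^-)|^2+|z(\theta_i^+)|^2\big)\Big].\tag{11}
$$

Fix a small $r$ and a grid in $[0,M]$ on whose cells every path in $\mathcal K$ oscillates by less than $r$. On $\Omega_\varepsilon\cap\{\operatorname{dist}(\Gamma^\varepsilon,\gamma)<r\}$ there are grid points $s_1^-\le s_1^+\le s_2^-\le\cdots$ with

$$|\widetilde\Gamma(s_i^\pm)-\gamma(\theta_i^\pm)|<2r,\qquad\widetilde\Gamma([s_i^-,s_i^+])\subset O_i.$$

The number of possible choices does not depend on $\varepsilon$.

Fix one choice. Let $\Delta_i$ be the increment of $F_i^\varepsilon$ over $[s_i^-,s_i^+]$, stopped as soon as $\widetilde\Gamma\notin O_i$. By (7) and optional stopping, $\mathbb E\exp(\sum_i\Delta_i/\varepsilon)\le1$. Apply Chebyshev's inequality and sum over the choices. Letting $\varepsilon\to0$, $r\to0$ and $B\to\infty$ gives (11).

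**Step 3: admissibility.** Suppose $J(\gamma)<\infty$. Clearly $\gamma(0)=(0,x_0,0)$, $t$ is nondecreasing, and $t(1)=T$. Apply (11) to any partition of $[0,1]$, using Lemma 6(1) with the best $p$ and $N$ on each interval. This gives

$$c\sum_i\big(|\Delta_ix|+|\Delta_i(zz^T)|\big)\le J(\gamma)+C_0T.$$

So $(t,x,zz^T)$ is rectifiable. On any interval where it is constant, the continuous function $z$ is constant too. Parametrizing by its normalized arclength makes $\gamma$ admissible.

**Step 4: $J\ge\int\Lambda$ for every admissible parametrization.** Fix $\eta>0$ and $B<\infty$. Almost every $\theta\in(0,1)$ is a Lebesgue point of $\Lambda\wedge B$ at which $t,x,|z|^2$ are differentiable, and at which $z$ is differentiable if $z(\theta)\ne0$.

For such $\theta$ there is a calibration near $\gamma(\theta)$ whose bracket in (11), on $[\theta,\theta+h]$, is at least

$$\int_\theta^{\theta+h}(\Lambda\wedge B)-\eta h$$

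for all small $h$. There are two cases.

- If $z(\theta)=0$, use Lemma 6(2). The function $|z|^2$ has a minimum at $\theta$, so the penalty $C_F|z(\theta+h)|^2$ is $o(h)$.
- If $z(\theta)\ne0$, use Lemma 6(3), with $\lambda$ very negative if $t'(\theta)>0$.

By Vitali's covering theorem, finitely many disjoint intervals of this kind cover $[0,1]$ up to measure $\eta/B$. Then (11) gives $J(\gamma)\ge\int(\Lambda\wedge B)-2\eta$. Let $\eta\to0$ and $B\to\infty$.

## 5. Building blocks for the lower bound

The slow noise may vanish, so errors in $X$ cannot be corrected directly. We need estimates that are stable under a change of the slow position.

**Lemma 7.** *Let $L(x,v)<\infty$ and $\eta>0$. For all large $R$ there is $p$ such that $v_p=D_pH_R(x,p)$ satisfies*

$$|v_p-v|\le\eta,\qquad p\cdot v_p-H_R(x,p)\le L(x,v)+\eta.$$

*Proof.* The continuous functions $G_R(p)=p\cdot v-H_R(x,p)-\eta|p|$ decrease to a limit that is at most $L(x,v)-\eta|p|$. By Dini's theorem, on any fixed ball and for large $R$, we have $G_R\le L(x,v)+\eta-\eta|p|$. Choose the ball so that this bound is negative on its boundary.

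Since $G_R(0)\ge0$, the maximum of $G_R$ over the ball is attained at an interior point $p$. There $v-v_p$ is a subgradient of $\eta|\cdot|$. Hence $|v-v_p|\le\eta$ and $p\cdot v_p-H_R(x,p)=G_R(p)$. ∎

**Lemma 8 (dependence on $x$).** *If $L(x,v)=\ell<\infty$ and $|\tilde x-x|\le1$, there is $\tilde v$ with*

$$|\tilde v-v|\le C|\tilde x-x|(1+\ell),\qquad L(\tilde x,\tilde v)\le\ell+C|\tilde x-x|(1+\ell).$$

*The constant depends only on $K$ and the dimensions.*

*Proof.* We realize a velocity close to $v$ by a stationary control at $x$. We then keep its density and probability current while moving to $\tilde x$.

Take $R,p$ from Lemma 7, with $\eta\le1$. Let $\psi,\psi^*$ be the eigenfunctions on $B_R$, normalized so that $\mu=\psi\psi^*$ has integral one. Put

$$u=\sigma^Tp+\tau^TD\log\psi,\qquad\beta=b+\tau\sigma^Tp-\tfrac12\operatorname{div}a.$$

Hardy's inequality gives $\psi^*/\psi\in L^2$, so $\int|u|^2\mu<\infty$. Define the current

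$$j=\beta\mu+\tfrac12a(\psi^*D\psi-\psi D\psi^*)=(b+\tau u)\mu-\tfrac12\operatorname{div}(a\mu)\in L^2.$$

For smooth $g$, test the equation for $\psi$ with $g\psi^*$ and the equation for $\psi^*$ with $g\psi$, then subtract. By density,

$$\int j\cdot Dg=0\qquad\text{for all }g\in H^1(B_R).\tag{12}$$

The first-order perturbation formula for $H_R$ gives $v_p=\int(f+\sigma u)\mu$. In (12) take $g=\log(\psi+\delta)$ and let $\delta\to0$, using $|j|/\psi\in L^1$. We obtain $\int j\cdot D\log\psi=0$. Integration by parts then yields

$$H_R=\int\psi^*\mathcal A_{x,p}\psi=\int\Big(p\cdot f+\tfrac12|\sigma^Tp|^2-\tfrac12|\tau^TD\log\psi|^2\Big)\mu=p\cdot v_p-\tfrac12\int|u|^2\mu.$$

Thus $\frac12\int|u|^2\mu\le\ell+\eta$.

Taking $g=|y|^2$ in (12) and using (A2) gives $\int\langle y\rangle^2\mu\le C(1+\ell)$. Taking $g=\log(\mu+\delta)$, as in [4], and using Cauchy–Schwarz gives

$$\int\frac{|D\mu|^2}\mu\le C\int\big|b+\tau u-\tfrac12\operatorname{div}a\big|^2\mu\le C(1+\ell).$$

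These constants do not depend on $R$.

Mark coefficients evaluated at $\tilde x$ with a tilde, and write $\tau^+=\tau^Ta^{-1}$. Define

$$\tilde u=u+\tilde\tau^+\Big(b-\tilde b+(\tau-\tilde\tau)u-\frac{\operatorname{div}((a-\tilde a)\mu)}{2\mu}\Big),\qquad\tilde v=\int(\tilde f+\tilde\sigma\tilde u)\mu.$$

Then $j=(\tilde b+\tilde\tau\tilde u)\mu-\frac12\operatorname{div}(\tilde a\mu)$. By (A1),

$$|\tilde u-u|\le C|\tilde x-x|\big(\langle y\rangle+|u|+|D\mu|/\mu\big).$$

Consequently

$$|\tilde v-v_p|+\Big|\int(|\tilde u|^2-|u|^2)\mu\Big|\le C|\tilde x-x|(1+\ell).$$

For any $q$ and $w$, the inequality $\frac12|\xi|^2\ge\xi\cdot\tilde u-\frac12|\tilde u|^2$ gives

$$\int\mathcal H_{\tilde x,q}[w]\,\mu\ge q\cdot\tilde v-\tfrac12\int|\tilde u|^2\mu+\int j\cdot Dw.$$

The last term vanishes by (12). Hence $L(\tilde x,\tilde v)\le\frac12\int|\tilde u|^2\mu$. Let $\eta\to0$ along a sequence for which $\tilde v$ converges, and use lower semicontinuity of $L$. ∎

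**Lemma 9 (a slow step).** *Given $M,\eta>0$, there is $h_0>0$ such that the following holds for each $h\in(0,h_0]$ and all sufficiently small $\varepsilon$. Whenever $|x|\le M$, $L(x,v)\le M$ and $|y|\le R_0$, the event*

$$|X_h-x-hv|\le\eta h,\qquad\sup_{t\le h}\big(|X_t-x|+|Z_t|^2\big)\le\eta,\qquad|Y_h|\le R_0$$

*has $\mathbb P_{x,y}$-probability at least $\exp(-h(L(x,v)+\eta)/\varepsilon)$.*

*Proof.* The set $\{(x,v,\ell):|x|\le M,\ L(x,v)\le\ell\le M\}$ is compact, by (10) and lower semicontinuity. It therefore suffices to prove the claim in a neighbourhood of one of its points $(\bar x,\bar v,\bar\ell)$, with $\ell$ in place of $L(x,v)$ and $5\eta$ in place of $\eta$. Constants may depend on this point and on $\eta$.

Take $R>R_0$ and $p$ from Lemma 7 at $(\bar x,\bar v)$. Write $\lambda(q)=H_R(\bar x,q)$, with eigenfunction $\psi_q=e^{w_q}$. Put $\eta'=\eta/(n(1+|p|))$. Choose $\delta\in(0,1)$ so that for all $i$

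$$\lambda(p\pm\delta e_i)\le\lambda(p)\pm\delta e_i\cdot v_p+\delta\eta'/2.\tag{13}$$

Below, $q$ ranges over $p$ and the points $p\pm\delta e_i$.

Since $\psi_q+|D\psi_q|\ge c$, we have $|D^2w_q|\le C(1+|Dw_q|^2)$. For real $s$,

$$\mathcal H_{\bar x,q}[sw_q]=s\lambda(q)+(1-s)\mathcal H_{\bar x,q}[0]+\tfrac12s(s-1)|\tau^TDw_q|^2.$$

For $|s|\le2$ and $|x-\bar x|\le r$, passing to $\mathcal H^\varepsilon_{x,q}$ changes this by at most $C(r+\varepsilon)(1+|Dw_q|^2)$. Choose first $\beta>0$, and then $r\le\eta$ and $\varepsilon$, small enough. On $B_R$ we get

$$\mathcal H^\varepsilon_{x,p}[(1+\beta)w_p]\ge\lambda(p)-\delta\eta'/8,\qquad\mathcal H^\varepsilon_{x,q}[(1-\beta)w_q]\le\lambda(q)+\delta\eta'/8.$$

Temporarily replace $x$ in all coefficients by its projection onto $\overline B(\bar x,r)$, so that these inequalities hold for every $x$. Start with $|x-\bar x|\le r/2$. Put $h'=h-t_\varepsilon$, and let $\Omega$ be the event that $Y$ stays in $B_R$ up to time $h'$. Set

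$$\mathcal M(q)=\mathbb E\big[e^{q\cdot(X_{h'}-x)/\varepsilon}\,\psi_p(Y_{h'})^{1+\beta};\ \Omega\big].$$

Apply (7) up to the exit from $B_R$. The coefficients are bounded until then, the eigenfunctions vanish at the exit, and $\psi_p^{1+\beta}\le C\psi_q^{1-\beta}$. Hence

$$\mathcal M(p)\ge c\,e^{h'(\lambda(p)-\delta\eta'/8)/\varepsilon},\qquad\mathcal M(q)\le C\,e^{h'(\lambda(q)+\delta\eta'/8)/\varepsilon}.$$

By Chebyshev's inequality and (13), each event $\pm e_i\cdot(X_{h'}-x-h'v_p)>\eta'h'$ contributes at most $Ce^{h'(\lambda(p)-3\delta\eta'/8)/\varepsilon}$ to $\mathcal M(p)$. These contributions are negligible. Therefore

$$\mathbb P\big(\Omega,\ |X_{h'}-x-h'v_p|\le\eta h\big)\ge c\,e^{-h(\bar\ell+3\eta)/\varepsilon}.$$

For small $h$, the exponential martingale inequality gives

$$\mathbb P\big(\Omega,\ \sup_{t\le h'}|X_t-x|>r/4\big)\le2n\,e^{-cr^2/(h\varepsilon)}.$$

This too is negligible if $h_0$ is small. On the remaining event the modified and original processes coincide. Finish by applying Lemma 5 for the remaining time $t_\varepsilon$. ∎

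We turn to bursts. Let $\zeta\in H^1([0,s_1];\mathbb R^m)$, with $\zeta(0)=0$ and $\zeta\ne0$ a.e., and let $u\in L^2$. Call $(\zeta,u)$ a *profile*. Its *weight* is $\int\mathsf e\,ds$, where $\mathsf e=|\zeta|^2+|\dot\zeta|^2+|u|^2$. Define

$$U(x,s)=u+\tau_\infty^+(x,\zeta)\big(\dot\zeta-b_\infty(x,\zeta)-\tau_\infty(x,\zeta)u\big),$$

$$\dot\xi=f_\infty(\xi,\zeta)+\sigma_\infty(\xi,\zeta)U(\xi,s),\qquad\xi(0)=x.\tag{14}$$

Then $(\xi,\zeta)$ is a burst with control $U(\xi(s),s)$. By (A1):

**(B)** Both $|U|^2$ and the right side of (14) are bounded by $C\mathsf e(s)$, and are Lipschitz in the slow variable with constant $C\mathsf e(s)$.

**Lemma 10 (following a burst).** *Fix a profile and $r>0$. For small $\varepsilon$, uniformly for $x$ in compact sets and $|y|\le R_0$,*

$$\mathbb P_{x,y}\Big(\sup_{s\le s_1}|(X,Z)_{\varepsilon s}-(\xi,\zeta)(s)|<r\Big)\ge\exp\Big(-\frac1\varepsilon\Big[\frac12\int|U(\xi,s)|^2ds+r\Big]\Big).$$

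*Proof.* For a coefficient $g$ of order $j$, put $g_\varepsilon(x,z)=\varepsilon^{j/2}g(x,z/\sqrt\varepsilon)$. In the time $s=t/\varepsilon$, with a rescaled Brownian motion,

$$dX=(f_\varepsilon+\varepsilon\phi_\varepsilon)\,ds+\sqrt\varepsilon\,\sigma_\varepsilon dW,\qquad dZ=b_\varepsilon ds+\sqrt\varepsilon\,\tau_\varepsilon dW.$$

Let $U_\varepsilon=u+\tau_\varepsilon^+(\dot\zeta-b_\varepsilon-\tau_\varepsilon u)$, evaluated at $(X,Z)$ and switched off when $|Z-\zeta|$ reaches 1. It is bounded by a deterministic $L^2$ function. By Girsanov's theorem there is a measure $\mathbb Q$ under which $W$ has drift $U_\varepsilon/\sqrt\varepsilon$.

Under $\mathbb Q$, the drift of $Z$ is $\dot\zeta$ until the switch-off. Hence $Z\to\zeta$ uniformly in probability. The drift of $X$ is Lipschitz in $X$ with an integrable constant. Evaluated at $(\xi(s),Z_s)$, it converges to $\dot\xi$ in $L^1(ds)$, in probability, by (A3) and dominated convergence. Here we use that $\zeta\ne0$ a.e. Gronwall's lemma gives $X\to\xi$ uniformly in probability.

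It follows that $\varepsilon\log(d\mathbb Q/d\mathbb P)\to\frac12\int|U(\xi,s)|^2ds$ in $\mathbb Q$-probability, which gives the bound. The argument applies along any convergent sequence of initial points, so the bound is uniform. ∎

By (A2), any solution of the second equation in (3) satisfies

$$\frac d{ds}|z|^2\le-c|z|^2+C|u|^2,\qquad\int\big(|z|^2+|\dot z|^2\big)\le C\Big(|z(0)|^2+\int|u|^2\Big).\tag{15}$$

A *frozen loop at $x$* is a profile with $\zeta(s_1)=0$ and $\dot\zeta=b_\infty(x,\zeta)+\tau_\infty(x,\zeta)u$. Its displacement is $\int\big(f_\infty(x,\zeta)+\sigma_\infty(x,\zeta)u\big)ds$, and its cost is $\frac12\int|u|^2$. The next lemma shows that such loops realize the recession function of $L$.

**Lemma 11.** *If $\Lambda_0(x;0,v)=\ell<\infty$ and $\eta>0$, some frozen loop at $x$ has displacement within $\eta$ of $v$ and cost at most $\ell+\eta$.*

*Proof.* Consider the pairs $(D,k)$ such that some loop has displacement $D$ and cost at most $k$. Loops can be concatenated, and multiplying $(\zeta,u)$ by $r>0$ multiplies displacement and cost by $r^2$. So these pairs form a convex cone. It contains $(0,1)$.

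Suppose $(v,\ell)$ is outside its closure. Separation gives $p$ and $\lambda\ge0$ with $p\cdot v>\lambda\ell$ and $p\cdot D\le\lambda k$ on the cone. Increase $\lambda$ slightly and normalize. Then $p\cdot v>\ell$, and $p\cdot D\le(1-\delta_0)k$ on the cone for some $\delta_0>0$. We will show that $H(x,p)<\infty$, which contradicts the definition of $\ell$.

By (15), for small $\delta>0$ the reward

$$\int\Big(p\cdot(f_\infty+\sigma_\infty u)+\delta|\zeta|^2-\tfrac12|u|^2\Big)ds$$

is nonpositive on every frozen loop. Let $\Psi(z)$ be its supremum over frozen trajectories from $z$ to $0$ that are nonzero a.e. Then $\Psi(0)=0$.

The segment from $z$ to $z'$ can be traversed at speed $r=\max(|z|,|z'|)$ with a control bounded by $Cr$. Hence $\Psi$ is finite, and

$$|\Psi(z)-\Psi(z')|\le C\max(|z|,|z'|)\,|z-z'|.$$

Dynamic programming with constant controls gives $H_\infty(x,z,p,D\Psi(z))\le-\delta|z|^2$ at every point $z\ne0$ of differentiability, hence a.e.

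Let $w$ be the convolution of $\Psi$ with a smooth probability density supported in $B_1$. Then $|Dw|+|D^2w|\le C\langle y\rangle$. By Jensen's inequality and (A1),

$$H_\infty(x,y,p,Dw(y))\le-\delta|y|^2+C|y|\qquad(|y|\ge2).$$

By (A3), $\mathcal H_{x,p}[w]\le-\delta|y|^2+o(|y|^2)$ at infinity. So $\mathcal H_{x,p}[w]$ is bounded above, and $H(x,p)<\infty$. ∎

## 6. The lower bound

Let $\gamma$ be admissible with $\int\Lambda<\infty$, and let $\eta>0$ be small. In this section constants may depend on $\gamma$, but not on $\eta$ or $\varepsilon$. We prove that

$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P\big(\operatorname{dist}(\Gamma^\varepsilon,\gamma)\le C\sqrt\eta\big)\ge-\int_0^1\Lambda-C\eta.\tag{16}$$

**Step 1: burst intervals.** Choose finitely many components of $\{z\ne0\}$, and one compact interval $[\theta^-,\theta^+]$ in each, so that these intervals cover $\{z\ne0\}$ up to measure $\eta$. If $z(1)\ne0$, include an interval with $\theta^+=1$ and call it *terminal*.

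The function $t$ is constant on each interval. Since $|z|^2$ is Lipschitz, we have $|z|^2\le C\eta$ outside the intervals. For the same reason, the sum of $|z|^2$ over all their endpoints other than 1 is at most $C\eta$.

On each interval choose measurable minimizers $(\varrho,u)$ in (4). Then $(|z|^2)'\le-c\varrho|z|^2+C\Lambda$, and $|z|$ is bounded below, so $\int\varrho<\infty$. In the time $s=\int\varrho\,d\theta$, this part of $\gamma$ becomes a trajectory $(\hat x,\hat z,\hat u)$ of (3) with cost $\int_{\theta^-}^{\theta^+}\Lambda$.

**Step 2: slow intervals.** Apply Vitali's theorem at the points of $\{z=0\}$ that are Lebesgue points of $\Lambda$ and points of differentiability of $(t,x)$. We obtain finitely many disjoint intervals $[\theta_j,\theta_j+h_j]$ that avoid the burst intervals and cover $\{z=0\}$ up to measure $\eta$. Write

$$x_j=x(\theta_j),\qquad(\omega_j,v_j)=(t',x')(\theta_j),\qquad\ell_j=\Lambda_0(x_j;\omega_j,v_j).$$

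We can require that

$$|(t,x)(\theta_j+h)-(t,x)(\theta_j)-h(\omega_j,v_j)|\le\eta h\qquad(0\le h\le h_j),$$

$$h_j(1+\ell_j)\le\eta,\qquad h_j\ell_j\le\int_{\theta_j}^{\theta_j+h_j}\Lambda+\eta h_j,\qquad t(\theta_j+h_j)-t(\theta_j)\ge(1-\eta)\omega_jh_j.$$

Now multiply every $h_j$ by $1-2\eta$. The set left uncovered by both kinds of interval has measure at most $4\eta$. The total time $T'=\sum_j\omega_jh_j$ satisfies

$$T-C\eta\le T'\le(1-\eta)T.\tag{17}$$

**Step 3: moves.** We traverse the intervals in order by finitely many *moves*, whose number does not depend on $\varepsilon$. Each move has a deterministic duration. It starts with $|Y|\le R_0$ and, unless it is terminal, ends with $|Y|\le R_0$.

Move $k$ has a nominal starting point $\bar x_k$, a displacement $D_k$, a cost $c_k$, a weight $M_k$ and a tolerance $\eta_k>0$. It will have the following property for small $\varepsilon$.

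**(M)** Suppose the move starts at distance $\Delta\le1$ from $\bar x_k$. Then, with probability at least $\exp(-(c_k+CM_k\Delta+C\eta_k)/\varepsilon)$, the displacement of $X$ is within $CM_k\Delta+C\eta_k$ of $D_k$.

There are three kinds of move.

*(a) A slow interval with $\omega_j>0$.* Divide it into equal pieces of sufficiently small length $h$. On each piece, apply Lemma 8 to $(x_j,v_j/\omega_j)$, with $\tilde x$ the current position. Then apply Lemma 9 to the resulting velocity for time $h\omega_j$. This gives (M) with

$$\bar x_k=x_j,\quad D_k=hv_j,\quad c_k=h\ell_j,\quad M_k=h(\omega_j+\ell_j),\quad\eta_k=\eta h.$$

*(b) A slow interval with $\omega_j=0$.* Take the loop of Lemma 11 at $(x_j,v_j)$ and multiply it by $\sqrt{h_j}$. By (15), its weight satisfies $M_k\le Ch_j(\ell_j+\eta)\le C\eta$. Apply Lemma 10 to this profile. We have $U(x_j,s)=u(s)$ and $|\xi-x_j|\le\Delta+CM_k$. So (B) gives (M) with

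$$\bar x_k=x_j,\quad D_k=h_jv_j,\quad c_k=h_j\ell_j,\quad\eta_k=\eta(h_j+M_k).$$

*(c) A burst interval.* Precede $(\hat z,\hat u)$ by the straight segment from $0$ to $z(\theta^-)$, traversed in unit time with $u=0$. Unless the interval is terminal, append such a segment from $z(\theta^+)$ to $0$. Apply Lemma 10 to this profile, and put

$$\bar x_k=x(\theta^-),\quad D_k=x(\theta^+)-x(\theta^-),\quad c_k=\int_{\theta^-}^{\theta^+}\Lambda,\quad\eta_k=|z(\theta^-)|^2+|z(\theta^+)|^2\mathbf 1_{\theta^+<1}.$$

By (15) its weight satisfies $M_k\le C(c_k+\eta_k)\le C$. By (B), the added segments contribute at most $C\eta_k$ to cost and displacement. On the middle part, $\hat x$ solves the differential equation in (14), with $U=\hat u$. Gronwall's lemma gives $|\xi-\hat x|\le C(\Delta+\eta_k)$ there. Another use of (B) gives (M).

In (b) and (c) we use Lemma 10 with $r=\min(\eta_k,1)$. Except in the terminal move, we then apply Lemma 5 for time $t_\varepsilon$ to restore $|Y|\le R_0$. For small $\varepsilon$, its effect is absorbed in $C\eta_k$.

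**Step 4: timing.** Add two periods of free motion, governed by Lemma 5. The first comes at the start, lasts $t_\varepsilon$, and brings $Y$ into $\overline B_{R_0}$. The second comes just before the terminal move, or at the end if there is none. Its length is chosen to make the total duration exactly $T_\varepsilon$.

That length is $T_\varepsilon-T'-O(t_\varepsilon)$, where the implied constant may depend on $\eta$. For small $\varepsilon$ it lies in $[t_\varepsilon,C\eta]$. This follows from (17) if $T>0$, and from $T'=0$ and $T_\varepsilon/t_\varepsilon\to\infty$ if $T=0$. Both periods satisfy (M) with $D_k=c_k=M_k=0$ and $\eta_k=\eta$.

**Step 5: accumulated errors.** By construction,

$$\sum_kM_k\le C,\qquad\sum_k\eta_k\le C\eta,\qquad\sum_kc_k\le\int\Lambda+\eta,\qquad\Big|\bar x_k-x_0-\sum_{i<k}D_i\Big|\le C\eta.$$

Let $E_k$ be the distance from $X$, at the start of move $k$, to $x_0+\sum_{i<k}D_i$. As long as the moves succeed,

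$$E_{k+1}\le E_k+CM_k(E_k+C\eta)+C\eta_k.$$

The discrete Gronwall inequality gives $E_k\le C\eta$ for all $k$. In particular the condition $\Delta\le1$ in (M) always holds. By the Markov property, all moves succeed with probability at least $\exp(-(\int\Lambda+C\eta)/\varepsilon)$.

On this event, match each move with its parameter interval, using the time change of Step 1 on the middle parts of type (c) moves. On those parts the two curves are within $C\eta$. Elsewhere the $(t,x)$-components are within $C\eta$, and both $|Z|$ and $|z|$ are at most $C\sqrt\eta$. This proves (16).

**Proof of Theorem 1.** By Section 4 and (16), the upper and lower small-ball rates at any curve coincide. They equal $\int\Lambda$ for every admissible parametrization, and $+\infty$ if there is none. This gives a weak LDP with rate $S$ [8, Theorem 4.1.11]. Exponential tightness upgrades it to the full LDP with a good rate function [8, Lemma 1.2.18]. ∎

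## 7. Proofs of the consequences

### Corollary 2

(1) The endpoint map is continuous on $\mathcal C$. Apply the contraction principle and Varadhan's lemma. The convergence is locally uniform because Theorem 1 allows the initial data and horizon to vary with $\varepsilon$.

(2) By (4), a burst defines an admissible curve with $t\equiv0$ and action at most its cost. Conversely, when $T=0$ only moves (b) and (c) occur in Section 6. Concatenate the deterministic solutions of (14) for these moves. Step 5 shows that the resulting burst has cost at most $S(\gamma)+C\eta$ and ends within $C\eta$ of $x(1)$. Finally, $I_0(x_0,\cdot)$ is lower semicontinuous.

(3) Testing with $w=\kappa|y|^2$ shows that $H$ is finite everywhere. Also $x$ is constant during bursts. Hence $\Lambda=\infty$ whenever $t'=0$ and $x'\ne0$. On a curve of finite action, $x$ is therefore an absolutely continuous function of $t$. Its action is at least (2), with equality if $z\equiv0$.

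Restrict the LDP to curves whose $(t,x)$-projection is the graph of a continuous function on $[0,T]$. This set carries $\Gamma^\varepsilon$ and contains $\{S<\infty\}$. The map from it to $C([0,T];\mathbb R^n)$ is continuous, so the contraction principle applies. ∎

### Theorem 3

Put $p_*(x)=g(x)^2/(2\tau^2)$. Conjugating $\mathcal A_{x,p}$ by $e^{gy^2/(2\tau^2)}$ gives the harmonic oscillator

$$\tfrac12\tau^2\partial_y^2-(p_*-p)y^2+g/2+f_0p.$$

We recover the Hamiltonian of [5]:

$$H(x,p)=f_0p+\tfrac12\big(g-\sqrt{g^2-2\tau^2p}\big)\quad(p\le p_*),\qquad H(x,p)=\infty\quad(p>p_*).$$

Thus $L$ vanishes along the averaged flow $\dot x=f_0+\tau^2/(2g)$. Choosing $p=p_*$ in the definition of $L$ gives

$$L(x,v)\ge p_*(x)v-\frac{g(\tau^2+f_0g)}{2\tau^2}.\tag{18}$$

(1) The bound on $I_T^{\rm av}$ follows by integrating (18).

Consider a finite-action curve with $t\equiv0$, and put $Q=G(x)+z^2/2$. On $\{z\ne0\}$, formula (4) gives $x'=\varrho z^2$ and $Q'=\varrho\tau zu$. On $\{z=0\}$ we have $x'\ge0$, $Q'=gx'$ and $\Lambda=p_*x'$ a.e. In both cases $Q'=0$ where $x'=0$, and elsewhere $\Lambda=(Q')^2/(2\tau^2x')$. Hence $Q$ is an absolutely continuous function of $x$, with

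$$S=\frac1{2\tau^2}\int_{x_0}^{x_1}Q_x^2\,dx,\qquad Q\ge G,\qquad Q(x_0)=G(x_0).$$

The nonpositive measure $d\widehat G'$ is supported on $\{\widehat G=G\}$. Moreover $\widehat G=G$ at both endpoints, and $\widehat G'>0$. Integration by parts therefore gives $\int\widehat G'(Q_x-\widehat G')\ge0$. So

$$\int Q_x^2\ge\int(\widehat G')^2+\int(Q_x-\widehat G')^2.\tag{19}$$

The value $Q=\widehat G$ is attained by the admissible curve $z=\sqrt{2(\widehat G-G)}$. This proves the formula.

(2) If $g$ is not nonincreasing, then $\widehat G\ne G$. Inequality (19) with $Q=G$ gives $I_0(x_0,x_1)<\int_{x_0}^{x_1}p_*$.

Follow the averaged flow for time $T$, at zero cost. Then reach $x_1$ by the optimal burst above, with its $z^2$-profile stretched affinely to the new starting point. This shows that $\limsup_{T\to0}I_T\le I_0$. Together with part 1, it proves the first claim.

Now suppose $g$ is nonincreasing. On a component of $\{z\ne0\}$, the function $E=z^2/2$ of $x$ vanishes at the left endpoint. Integration by parts gives $\int gE_x\,dx\ge0$. The cost of the component is then

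$$\frac1{2\tau^2}\int(g+E_x)^2dx\ge\int p_*\,dx,$$

and the right side is its cost with $z$ replaced by $0$.

(3) The process $X$ stays positive, so cutting off the coefficients outside $[0,5]$ does not affect the event. Use a burst from $3$ to $4+\delta$, followed by the averaged flow, and let $\delta\to0$. Since $g$ is increasing on $[3,5]$, $\widehat G$ is a chord. The limiting cost is

$$\frac16\Big(\int_3^4g\Big)^2=\frac16\Big(\frac{943}{150}\Big)^2=6.587\ldots$$

Theorem 1, applied to the open set $\{\max x>4\}$, gives the probability bound.

On $[3,4]$ we have $xg(x)\ge6.3>\tau^2$, so (18) gives $L\ge p_*v$. Integrate from the last visit to $3$ before the first visit to $4$, and use $L\ge0$ elsewhere. The averaged action is at least $\frac16\int_3^4g^2=8.115\ldots$ ∎

### Theorem 4

(1) Put $\tilde\varepsilon=\varepsilon^{\alpha/2}$ and $\tilde t=\varepsilon^{1-\alpha/2}t$. Then (6) becomes (1), with $f=0$ and parameter $\tilde\varepsilon$. The horizon tends to zero because $\alpha<2$. Its ratio to $\tilde\varepsilon$ is $t\varepsilon^{1-\alpha}$, which dominates $\log\tilde\varepsilon^{-1}$ because $\alpha>1$. Apply Corollary 2.

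(2) Suppose $x_1>x_0$. Put $P(x)=\int_{x_0}^x1/\chi$, $p=\kappa/(\nu(1+\rho))$ and $\bar\rho=\sqrt{1-\rho^2}$. Along (3),

$$\frac d{ds}\Big(pP+\frac{pz^2}{2\nu}\Big)=\tfrac12|u|^2-\tfrac12\big|u-pz(1+\rho,\bar\rho)\big|^2.$$

So every burst from $x_0$ to $x_1$ costs at least $pP(x_1)$.

The control $u=pz(1+\rho,\bar\rho)$ keeps $z$ constant and increases $P$ at cost exactly $p$ per unit. Steer $z$ to $\delta$, at cost $O(\delta^2)$, then use this control until $x=x_1$, and let $\delta\to0$. Corollary 2(2) gives the formula. For $x_1<x_0$, change the signs of $P$, $\rho$ and $u_2$.

(3) Put $\delta=\varepsilon^{\alpha-1}$ and $h=\sqrt{\varepsilon/\delta}\to0$. Choose a sequence along which $\sigma(1/h)=c$. Then $\sigma(z/h)\to c$ locally uniformly in $z\ne0$.

Fix $p\ne0$, and let $w(y)=y^2/2-(p/h)\int_0^y\sigma$. By Itô's formula, the drift of $\exp(pX/\varepsilon+w(Y))$ is this process multiplied by

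$$\varepsilon^{-1}\big(p\,\sigma(Y)\,hY-\tfrac12(hY)^2+O(h)\big)\le\varepsilon^{-1}\big(\tfrac12c^2p^2+o(1)\big),$$

uniformly in $Y$. Since $\varepsilon w\ge-C\delta$, we obtain

$$\limsup\varepsilon\log\mathbb E\,e^{pX_1/\varepsilon}\le c^2p^2/2.$$

For the reverse bound, give $W$ the constant drift $cp/\sqrt\varepsilon$. The relative entropy of this change of measure is $c^2p^2/(2\varepsilon)$. Under the new measure, $hY_t\to cp$ in probability for each $t>0$. Hence

$$\mathbb EX_1=cp\int_0^1\mathbb E\,\sigma(Y_t)\,dt\to c^2p.$$

Jensen's inequality gives the matching lower bound $c^2p^2/2$. The Gärtner–Ellis theorem [8, Theorem 2.3.6] completes the proof. ∎
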